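\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\overline\Gamma}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title[Half-integral weight forms and improved subconvexity]{Amplified second moments of half-integral weight modular forms and improved subconvexity}
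\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a suitably normalized Hecke eigenform of half-integral weight $\kappa$ on $\Gamma_0(4)$. Creech, Twiss, Wei and Zenz proved that $L(1/2,f)\ll\kappa^{9/20+\eps}$ by bounding the regular orbital integrals of an amplified relative trace formula one at a time. We show that these integrals cancel, with a power saving, and deduce that every eigenform satisfies
\[
L(1/2,f)\ll_\eps\kappa^{\frac9{20}-\frac1{8000}+\eps}.
\]
We also prove the stronger bound $\kappa^{\frac5{12}-\frac1{12000}+\eps}$ for all but $O_\eps(\log\log K)$ of the eigenforms of weight at most $K$ in the Kohnen plus space. The cancellation comes from an estimate for bilinear exponential sums over arbitrary well-spaced sets of geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The functional equation bounds a central $L$-value, up to an arbitrarily small power, by the fourth root of its analytic conductor. The \textit{subconvexity} problem asks for a smaller exponent, and the Lindel\"of Hypothesis predicts that every positive exponent is admissible (see \cite[Chapter 5]{IK}).

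We consider this problem for cusp forms of half-integral weight $\kappa$. Their $L$-functions have conductor about $\kappa^2$ and have no Euler product. The convexity bound $\kappa^{1/2+\eps}$ is essentially sharp on the full space of cusp forms, so any improvement has to use the Hecke operators. For character twists of a fixed form, subconvexity is due to K\i ral \cite{Ki}, and the second moment was evaluated by Dunn and Zaharescu \cite{DZ}. Blomer \cite{Bl} treated a related double Dirichlet series. In the weight aspect, the Weyl exponent $1/3$ is known for forms of integral weight \cite{Pe,Yo}. For half-integral weight, the only subconvex bound that we know of is $\kappa^{9/20+\eps}$, proved by Creech, Twiss, Wei and Zenz \cite[Theorem B]{CTWZ}. They amplify a relative trace formula and estimate each regular orbital integral in absolute value.

In this paper we obtain cancellation between the regular orbital integrals. This permits a longer amplifier and lowers the exponent for every eigenform. We also show that a more efficient amplifier is available outside a very thin set of forms.

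\subsection{Main Results}
Let $\kappa$ be a large half-integer, and let $H_\kappa(4)$ be an orthogonal basis of $\mathcal S_\kappa(\Gamma_0(4))$. For $f$ in this space and $q\ge1$, write
\[
f(z)=\sum_{n\ge1}a_f(n)n^{\frac{\kappa-1}2}e(nz),\qquad
U_qf(z)=\sum_{n\ge1}a_f(qn)n^{\frac{\kappa-1}2}e(nz),\qquad
L(s,f)=\sum_{n\ge1}\frac{a_f(n)}{n^s}.
\]
Fix a smooth even function $w\ge0$, supported in $[-1,1]$, with $\sum_{n\in\bZ}w(s-n)=1$. Up to a gamma factor, $L(1/2,f)$ is a sum of the periods
\[
P_Y(f)=\int_\bR w(s)f(iYe^s)(Ye^s)^{\kappa/2}\,ds.
\]
Our first result bounds an amplified second moment of these periods.

\begin{thmx}\label{thmA}
Let $Y\ge1/2$ and $1\le Q\le\kappa$. Let $\mathcal Q$ be a set of $R$ pairwise coprime odd integers in $[Q,16Q]$, and let $|c_q|\le1$. Then
\[
J:=\sum_{f\in H_\kappa(4)}\frac1{\|f\|^2}\Big|\sum_{q\in\mathcal Q}c_qP_Y(U_qf)\Big|^2
\ll_\eps\kappa^\eps\big(\kappa^{1/2}R+\kappa^{-\sigma}R^2Q\big).
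\]
Here one may take $\sigma=\frac1{800}$ if $Q\ge\kappa^{2/5}$, $\sigma=\frac1{2000}$ if $Q\ge\kappa^{1/3}$, and $\sigma=0$ in all cases.
\end{thmx}

The case $\sigma=0$ has the strength of the estimates in \cite{CTWZ}. With $\sigma>0$, the first term continues to dominate for $RQ$ beyond $\kappa^{1/2}$.

Put $\cN(f)=(4\pi)^{\kappa/2}\Gamma(\kappa)^{-1/2}\|f\|$. Let $H_\kappa^+(4)$ be the Hecke basis of the Kohnen plus space. The Shimura correspondence $f\mapsto F$ identifies it with the set of level one eigenforms of weight $2\kappa-1$ \cite{Ko}. As in \cite{CTWZ}, we normalize $f\in H_\kappa^+(4)$ by $a_f(|D|)^2=\pi^2L(1/2,F\times\chi_D)$ for fundamental discriminants with $(-1)^{\kappa-1/2}D>0$. The Kohnen--Zagier formula \cite{KZ} then gives
\begin{equation}\label{eq:norm}
\cN(f)^2\asymp L(1,\sym^2F)\ll_\eps\kappa^\eps.
\end{equation}

\begin{thmx}\label{thmB}
Let $f\in\mathcal S_\kappa(\Gamma_0(4))$ be an eigenfunction of $T_{p^2}$ for all odd primes $p$. Then
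\[
L\Big(\frac12,f\Big)\ll_\eps\cN(f)\,(\kappa^2)^{\frac14-\frac1{40}-\frac1{16000}+\eps}.
\]
In particular, $L(1/2,f)\ll_\eps\kappa^{\frac9{20}-\frac1{8000}+\eps}$ for every $f\in H^+_\kappa(4)$.
\end{thmx}

The hard case of Theorem \ref{thmB} is a form whose Hecke eigenvalues are small at nearly all primes in the amplifier. Such forms are very rare, and for the others the saving over convexity is considerably larger.

\begin{thmx}\label{thmC}
Let $\eps>0$. The bound
\[
L\Big(\frac12,f\Big)\ll_\eps(\kappa^2)^{\frac14-\frac1{24}-\frac1{24000}+\eps}
\]
holds for all $f\in\bigcup_\kappa H_\kappa^+(4)$ outside a set that contains $O_\eps(1)$ forms of weight in $[K,K^2]$, for every $K\ge3$. Thus at most $O_\eps(\log\log K)$ of the $\asymp K^2$ forms of weight at most $K$ are excluded.
\end{thmx}

\begin{remark}
All three theorems are unconditional. Under the Riemann Hypothesis for the functions $L(s,\sym^2F)$, Theorem \ref{thmC} has no exceptions, because \eqref{eq:exc} below then fails for large weight. We have not been able to remove the exceptions unconditionally, and neither bound reaches the Burgess exponent $\kappa^{3/8}$. The values of $\sigma$ are not optimized.
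\end{remark}

\subsection{Strategy of the Proof}
Following \cite{CTWZ}, we integrate the reproducing kernel along the imaginary axis. As in Marshall's work on geodesic periods \cite{Ma}, we use segments of bounded length, so no regularization is needed. The geometric side is a sum over pairs taken from about $RQ$ Hecke translates of one segment. Two segments crossing at an angle $\theta$ contribute a term with phase $e^{-i(\kappa-1)\theta/2}$.

At the critical size $RQ=\kappa^{1/2}$ there are about $\kappa$ terms, of frequency $\kappa$, and $L^2$ methods save nothing. The coefficients also involve the theta multiplier. We treat them as arbitrary, and use only that the segments are $\kappa^{-1/4}$-separated on average. The method is Vinogradov's (see \cite[\S8.5]{IK}). We expand the phase to degree six in the position of one segment and apply H\"older's inequality twice. Sums of fourteen of the resulting polynomials spread over about $\kappa^6$ essentially different polynomials. On the other hand, the decoupling theorem of Guo and Zhang \cite{GZ} shows that an exponential sum over a separated set is large for at most about $\kappa^4$ polynomials. The gap between these numbers gives the saving.

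When $Y$ is large the segments are less well separated, but they form long arithmetic progressions. There we use Heath-Brown's derivative test \cite{HB}.

Theorem \ref{thmB} follows from the amplifier of Iwaniec and Sarnak \cite{IS}, which here uses $q=p^2$ or $q=p^4$. For Theorem \ref{thmC} we show that $q=p^2$ nearly always suffices. That argument is a form of the large sieve of Duke and Kowalski \cite{DK} on sifted integers, as in Brumley, Thorner and Zaman \cite{BTZ}.

The paper is arranged as follows.
\begin{itemize}
\item In \S\ref{sec:pre} we record the Hecke relations and write $J=J_{\Sing}+J_{\Reg}$.
\item In \S\ref{sec:sing} we bound $J_{\Sing}$.
\item In \S\ref{sec:bil} we prove the bilinear estimate, Proposition \ref{prop:bil}.
\item In \S\ref{sec:reg} we bound $J_{\Reg}$.
\item In \S\ref{sec:proof} we deduce the three theorems.
\end{itemize}

\subsection{Notation Guide}
\subsubsection{General conventions}
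We write $e(x)=e^{2\pi ix}$. Implied constants may depend on $w$ and on $\eps$, whose value may change from line to line.

\subsubsection{Modular forms}
Put $G=\mathrm{PSL}_2(\bR)$ and $\bG=\Gamma_0(4)/\{\pm1\}$, and let $\Gamma_\infty\subset\bG$ be the group of translations. Forms satisfy $f(\gamma z)=j_\gamma(z)^{2\kappa}f(z)$, where $j_\gamma$ is the theta multiplier. The Petersson norm is $\|f\|^2=\int_{\bG\backslash\bH}|f|^2y^{\kappa-2}\,dx\,dy$.

\subsubsection{Matrices}
We use
\[
\mathbf a(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
\mathbf k(\theta)=\begin{pmatrix}\cos\frac\theta2&-\sin\frac\theta2\\ \sin\frac\theta2&\cos\frac\theta2\end{pmatrix},\quad
\mathbf m(y_1,y_2)=\frac1{\sqrt{1+y_1y_2}}\begin{pmatrix}1&y_1\\-y_2&1\end{pmatrix}.
\]
An element $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in G$ is \textit{crossing} if $0<ad<1$. It then has a unique expression
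\begin{equation}\label{eq:coord}
\mathbf a(t_0)\mathbf k(\theta)\mathbf a(-s_0),\qquad 0<|\theta|<\pi,
\end{equation}
and $\cos\theta=ad+bc=2ad-1$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Periods}
Put $C_\kappa=(2\pi)^{-\kappa/2}\Gamma(\kappa/2)$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
C_\kappa^2(4\pi)^\kappa/\Gamma(\kappa)\asymp\kappa^{-1/2},\qquad\text{that is,}\qquad C_\kappa\cN(f)\asymp\kappa^{-1/4}\|f\|.
\end{equation}
The Fricke involution $Wf(z)=(-2iz)^{-\kappa}f(-1/4z)$ is an isometry of $\mathcal S_\kappa(\Gamma_0(4))$ that commutes with $T_{p^2}$ for odd $p$. It satisfies $P_{1/(4Y)}(f)=P_Y(Wf)$. The Mellin integral for $L(s,f)$ therefore gives
\begin{equation}\label{eq:mellin}
C_\kappa L(1/2,f)=\sum_{n\ge0}P_{e^n/2}(f)+\sum_{n\ge1}P_{e^n/2}(Wf).
\end{equation}
In terms of Fourier coefficients,
\begin{equation}\label{eq:V}
P_Y(U_qf)=\sum_{n\ge1}\frac{a_f(qn)}{\sqrt n}V(n),\qquad
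V(n)=\int_\bR w(s)(nYe^s)^{\kappa/2}e^{-2\pi nYe^s}ds\ll C_\kappa\Big(1+\frac{nY}\kappa\Big)^{-2}.
\end{equation}
The strip $[0,1]\times[y_0,\infty)$ covers each point of $\bG\backslash\bH$ at most $O(1+1/y_0)$ times. Parseval's identity on this strip, with $y_0=\kappa/(100x)$, gives $\sum_{n\le x}|a_f(n)|^2\ll(x+\kappa)\cN(f)^2$. By Cauchy--Schwarz, for $Y\ge1/2$,
\begin{equation}\label{eq:triv}
C_\kappa\sum_{n\ge1}\frac{|a_f(n)|}{\sqrt n}\Big(1+\frac{nY}\kappa\Big)^{-2}\ll\kappa^{1/4+\eps}\min\Big(1,\frac{\kappa^2}{Y^2}\Big)\|f\|.
\end{equation}

\subsection{The Hecke Operators}
Let $p$ be an odd prime and suppose that $T_{p^2}f=\lambda(p)p^{\kappa-1}f$. For $f\in H_\kappa^+(4)$, the number $\lambda(p)$ is the normalized eigenvalue $\lambda_F(p)$.

\begin{lemma}\label{lem:hecke}
Put $q=p^2$ if $|\lambda(p)|\ge1/2$, and $q=p^4$ otherwise. For $Y\ge1/2$,
\[
P_Y(f)\ll|P_Y(U_qf)|+p^{-1/2}\kappa^{1/4+\eps}\|f\|.
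\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.7]{Sh},
\[
a_f(p^2n)+\Big(\frac{(-1)^{\kappa-1/2}n}p\Big)\frac{a_f(n)}{\sqrt p}+a_f(n/p^2)=\lambda(p)a_f(n).
\]
With \eqref{eq:V} and \eqref{eq:triv}, this gives $P_Y(U_{p^2}f)=\lambda(p)P_Y(f)+O(p^{-1/2}\kappa^{1/4+\eps}\|f\|)$, which settles the first case. Replacing $n$ by $p^2n$ gives $U_{p^4}f=\lambda(p)U_{p^2}f-f$. In the second case, therefore, $P_Y(U_{p^4}f)$ equals $(\lambda(p)^2-1)P_Y(f)$ up to the same error.
\end{proof}

\subsection{The Kernel Function}
The reproducing kernel of $\mathcal S_\kappa(\Gamma_0(4))$ is classical (see \cite[\S2.3]{CTWZ} for a proof in half-integral weight):
\begin{equation}\label{eq:kernel}
\sum_{f\in H_\kappa(4)}\frac{f(z)\overline{f(z')}}{\|f\|^2}=\sum_{\gamma\in\bG}j_\gamma(z)^{-2\kappa}\mathcal K(\gamma z,z'),\qquad
\mathcal K(z,z')=\frac{\kappa-1}{4\pi}\Big(\frac{z-\overline{z'}}{2i}\Big)^{-\kappa}.
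\end{equation}
A \textit{lift} of $g\in G$ is a matrix $\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\mathrm{SL}_2(\bR)$ representing $g$, together with a holomorphic logarithm of $j(g,z)=cz+d$ on $\bH$. A change of lift multiplies $j(g,z)^{-\kappa}$ by a root of unity. For lifted $g$ and $h$, define the orbital integral
\[
I(g,h)=\iint w(s)w(t)e^{\kappa(s+t)/2}j(g,ie^s)^{-\kappa}\,\overline{j(h,ie^t)^{-\kappa}}\,\mathcal K(g\,ie^s,h\,ie^t)\,ds\,dt.
\]
Write $h^{-1}g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, $u=(s-t)/2$ and $v=(s+t)/2$. Since $j(g,z)\overline{j(h,z')}(gz-\overline{hz'})=az+b-\overline{z'}(cz+d)$, we have
\begin{equation}\label{eq:I}
I(g,h)=\frac{\kappa-1}{4\pi}\iint w(s)w(t)Z^{-\kappa}\,ds\,dt,\qquad
Z=\frac{ae^u+de^{-u}+i(ce^v-be^{-v})}2.
\end{equation}
The branch of $Z^{-\kappa}$ depends continuously on $s$, $t$ and the lifted elements $g$, $h$.

\subsection{The Geometric Side}
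Assume the hypotheses of Theorem \ref{thmA}, and put
\[
g_{q,r}=\frac1{\sqrt{qY}}\begin{pmatrix}Y&r\\0&q\end{pmatrix},\qquad
\cX_0=\{g_{q,r}:q\in\mathcal Q,\ 0\le r<q\},\qquad \cX=\bG\cX_0.
\]
The elements of $\cX_0$ are inequivalent under $\bG$. For a lift of $g=\gamma g_{q,r}$, define the constant $\omega(g)$ by
\[
\omega(g)j(g,z)^{-\kappa}=c_qq^{-1/2}(Y/q)^{\kappa/2}j_\gamma(g_{q,r}z)^{-2\kappa}.
\]
Then $|\omega(g)|\le Q^{-1/2}$. From \eqref{eq:kernel} and $U_qf(z)=q^{-(\kappa+1)/2}\sum_{r\bmod q}f((z+r)/q)$ we obtain
\begin{equation}\label{eq:geo}
J=\sum_{h\in\cX_0}\sum_{g\in\cX}\omega(g)\overline{\omega(h)}I(g,h).
\end{equation}
The integrand of $\omega(g)\overline{\omega(h)}I(g,h)$ is independent of the lifts, and it is invariant under $(g,h)\mapsto(\gamma g,\gamma h)$ for $\gamma\in\bG$. So \eqref{eq:geo} is a sum over $\bG\backslash(\cX\times\cX)$. We call the elements of this set \textit{pairs}. The entries $a,b,c,d$ of a pair, and its coordinates \eqref{eq:coord} if it is crossing, are those of $h^{-1}g$. A pair is \textit{singular} if $c=0$ and \textit{regular} otherwise. This gives a decomposition $J=J_{\Sing}+J_{\Reg}$.

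\section{The Singular Orbital Integrals $J_{\Sing}$}\label{sec:sing}

\begin{prop}\label{prop:sing}
We have $J_{\Sing}\ll\kappa^{1/2+\eps}R$.
\end{prop}

\begin{proof}
The singular pairs come from $\gamma\in\Gamma_\infty$ in \eqref{eq:kernel}. By the Lipschitz summation formula,
\[
\sum_{l\in\bZ}\mathcal K(z+l,z')=\frac{(4\pi)^{\kappa-1}}{\Gamma(\kappa-1)}\sum_{n\ge1}n^{\kappa-1}e\big(n(z-\overline{z'})\big).
\]
Hence \eqref{eq:V} and \eqref{eq:stirling} give
\[
J_{\Sing}=\frac{(4\pi)^{\kappa-1}}{\Gamma(\kappa-1)}\sum_{q_1,q_2\in\mathcal Q}c_{q_1}\overline{c_{q_2}}\sum_{q_1n_1=q_2n_2}\frac{V(n_1)V(n_2)}{\sqrt{n_1n_2}}
\ll\kappa^{1/2+\eps}\sum_{q_1,q_2\in\mathcal Q}\frac{\gcd(q_1,q_2)}{\sqrt{q_1q_2}}.
\]
The last sum is at most $R+R^2/Q\ll R$.
\end{proof}

\section{A Bilinear Exponential Sum}\label{sec:bil}

Put $\Omega_0=[-3,3]\times[\frac18,8]$ and $\Omega=[-4,4]\times[\frac19,9]$. For $0\le\alpha\le1$ and $x=(\varrho,\xi)\in\Omega$, let $\Psi=\Psi(x,y)$ be the solution of
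\begin{equation}\label{eq:Psi}
\frac{\sin\alpha\Psi}\alpha+\varrho\,\frac{1-\cos\alpha\Psi}{\alpha^2}=\frac{y_1/\xi+\xi y_2+2\varrho y_1y_2}{1+\alpha^2y_1y_2}
\end{equation}
that vanishes at $y=(y_1,y_2)=0$. At $\alpha=0$ the left side means $\Psi+\varrho\Psi^2/2$. By the implicit function theorem and compactness, $\Psi$ is holomorphic and uniformly bounded in a fixed complex neighbourhood of $y=0$. We shall see in \S\ref{subsec:low} that it measures the variation of the angle between two geodesics. All estimates in this section are uniform in $\alpha$.

Let $T$ be large, and put
\[
N=T^{1/4},\qquad \delta=T^{-1/7},\qquad M=(N\delta)^2.
\]
The \textit{energy} of a finite family $(x_\mu)$ in $\bR^2$ is the number of ordered pairs $(\mu,\mu')$, equal or not, with $|x_\mu-x_{\mu'}|_\infty\le1/N$. The main result of this section is the following.

\begin{prop}\label{prop:bil}
Let $(x_\mu)$ and $(y_\nu)$ be finite families in $\Omega_0$ and $[0,\delta]^2$, with energies $E_1$ and $E_2$. If $|a_\mu|,|b_\nu|\le1$, then
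\[
\sum_{\mu,\nu}a_\mu b_\nu\,e\big(T\Psi(x_\mu,y_\nu)\big)\ll T^{-\frac1{784}+\eps}N^2\delta\,(E_1E_2)^{1/2}.
\]
\end{prop}

Write $\Psi=\sum_{i+j\ge1}\Psi_{ij}(x)y_1^iy_2^j$, and let $\mathcal D=\{(i,j):i,j\ge0,\ 1\le i+j\le6\}$. Then $|\mathcal D|=27$ and $\sum_{\mathcal D}(i+j)=112$. We need one lemma for each of the two families.

\subsection{Sums of Taylor Coefficients}
Define $\Sigma:\Omega^{14}\to\bR^{27}$ by
\[
\Sigma(x_1,\dots,x_{14})=\Big(\sum_{m=1}^{14}\Psi_{ij}(x_m)\Big)_{(i,j)\in\mathcal D}.
\]

\begin{lemma}\label{lem:density}
The image of Lebesgue measure under $\Sigma$ has a density $\varphi$, and $\int\varphi^{56/55}\ll1$.
\end{lemma}

\begin{proof}
Solving \eqref{eq:Psi} in power series shows that $\Psi_{ij}$ is a polynomial in $\alpha,\varrho,\xi^{\pm1}$. The equation is invariant under the two scalings
\[
(y,\Psi,\varrho,\alpha)\mapsto(ty,t\Psi,\varrho/t,\alpha/t),\qquad (y_1,y_2,\xi)\mapsto(ty_1,y_2/t,t\xi).
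\]
So $\Psi_{ij}$ is $\xi^{j-i}$ times a homogeneous polynomial of degree $i+j-1$ in $(\varrho,\alpha)$. At $\alpha=0$ the equation gives $(1+\varrho\Psi)^2=(1+2\varrho y_1/\xi)(1+2\varrho\xi y_2)$, and hence
\[
\Psi_{ij}|_{\alpha=0}=2^{i+j}\binom{1/2}i\binom{1/2}j\varrho^{i+j-1}\xi^{j-i}.
\]
This is a nonzero multiple of the monomial with exponent vector $v_{ij}=(i+j-1,j-i)$.

Write $x_m=(\varrho_m,\xi_m)$, and let $D$ be the Jacobian determinant of $\Sigma$ with respect to all the variables except $\xi_{14}$. We claim that the Laurent polynomial $D$ is nonzero at $\alpha=0$. List $\mathcal D$ in lexicographic order, and group it into thirteen consecutive couples followed by $(6,0)$. The two vectors $v_{ij}$ of each couple are linearly independent. Indeed, their determinant is $2i-1$ for a couple $\{(i,j),(i,j+1)\}$, and it is $-19$ and $-20$ for the other two couples, $\{(2,4),(3,0)\}$ and $\{(3,3),(4,0)\}$.

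Now multiply each column of the Jacobian matrix by its variable, and expand along the two columns of $x_1$. Rows with exponent vectors $v,v'$ contribute a nonzero constant times $\det(v,v')x_1^{v+v'}$ times the complementary minor. The exponent $v+v'$ of the first couple arises from no other two rows, because any other two indices have a lexicographically larger sum. So it is enough to show that the complementary minor of the first couple is nonzero. After repeating this for $x_2,\dots,x_{13}$, we are left with $\varrho\,\partial_\varrho\Psi_{60}\ne0$. This proves the claim.

Since $D$ is homogeneous in $(\alpha,\varrho_1,\dots,\varrho_{14})$, a monomial occurring at $\alpha=0$ has the same nonzero coefficient for every $\alpha$. Each $x_m$ occurs in at most two columns, so $D\prod_m\xi_m^{13}$ is a polynomial of degree at most $25$ in each variable. For a polynomial $P$ of degree at most $25$ in one variable, and any coefficient $c$ of $P$, factorization and H\"older's inequality give $\int_{-9}^9|P|^{-1/55}\ll|c|^{-1/55}$. Applying this one variable at a time, we get $\int_{\Omega^{14}}|D|^{-1/55}\ll1$.

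For almost every fixed $\xi_{14}$, the image of Lebesgue measure in the other $27$ variables has density $\sum|D|^{-1}$, summed over the preimages with $D\ne0$. There are $O(1)$ such preimages, by B\'ezout's theorem. Changing variables, and using H\"older's inequality in $\xi_{14}$, we conclude that $\int\varphi^{56/55}\ll\int_{\Omega^{14}}|D|^{-1/55}\ll1$.
\end{proof}

\subsection{A Mean Value Estimate}
Call a subset of $\bR^2$ \textit{spaced} if every axis-parallel square of side $1/N$ contains at most four of its points. For a finite set $\mathcal Y$ and $|\beta_y|\le1$, put
\begin{equation}\label{eq:S}
S(\zeta)=\sum_{y\in\mathcal Y}\beta_y\,e\Big(\sum_{(i,j)\in\mathcal D}\zeta_{ij}y_1^iy_2^j\Big),\qquad\zeta\in\bR^{27}.
\end{equation}

\begin{lemma}\label{lem:mean}
If $\mathcal Y\subset[0,\delta]^2$ is spaced, then the mean value of $|S|^{112}$ on any translate of $[0,T]^{27}$ is $O(T^{-7+\eps}M^{112})$.
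\end{lemma}

\begin{proof}
We use the two-dimensional case of \cite[Theorem 1.2]{GZ} (see also \cite[Theorem 1.1]{GZK}), which extends the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. For sums of point masses it reads as follows. Let $k\ge2$, $p_k=k(k+1)(k+2)/3$ and $p\ge p_k$. Let $S'$ be a sum of the shape \eqref{eq:S}, over any finite subset of $[0,1]^2$ and over the monomials with $1\le i+j\le k$. Divide $[0,1]^2$ into $n^2$ equal dyadic squares $\square$, with subsums $S'_\square$. Then for every ball $B$ of radius $n^k$,
\begin{equation}\label{eq:dec}
\int_B|S'|^p\ll n^{2p-2-p_k+\eps}\sum_\square\int|S'_\square(\zeta)|^p\Big(1+\frac{\operatorname{dist}(\zeta,B)}{n^k}\Big)^{-C}d\zeta,
\end{equation}
where $C$ is a large constant.

Let $A(\rho)$ be the supremum of the mean of $|S|^{112}$ on $[0,T]^{27}$, over all $|\beta_y|\le1$ and all spaced sets in an axis-parallel square of side $\rho$ inside $[0,1]^2$. Translating the cube only changes the $\beta_y$, so $A(\rho)$ also bounds the mean on every translate. Translating $\mathcal Y$ amounts to a bounded unipotent change of $\zeta$. At the cost of a constant we may therefore assume that the square is $[0,\rho]^2$.

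Let $k\in\{4,5,6\}$ and $\rho=T^{-1/(k+1)}$, and let $n$ be the least power of two with $n\ge T^{1/(k(k+1))}$. Freeze the $\zeta_{ij}$ with $i+j>k$, and rescale $y$ by $\rho$. The other variables become $\rho^{i+j}\zeta_{ij}$. They range over a box all of whose sides are at least $T\rho^k\gg n^k$. Cover this box by boundedly overlapping balls of radius $n^k$, and sum \eqref{eq:dec} with $p=112=p_6$. The total weight on the right is bounded by a summable combination of indicator functions of translates of the box. Now integrate over the frozen variables. Since $n^{p_k}\asymp T^{(k+2)/3}$, we get
\[
A\big(T^{-\frac1{k+1}}\big)\ll T^{-\frac{k+2}3+\eps}\,\big(T^{\frac1k-\frac1{k+1}}\big)^{224}A\big(T^{-\frac1k}\big).
\]
Combine the cases $k=6,5,4$. The lemma follows because $A(T^{-1/4})\ll1$ and $(8+7+6)/3=7$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bil}}
We begin with two reductions. First, for each family, choose one member at random from each occupied half-open cell of the grid $N^{-1}\bZ^2$, and multiply its coefficient by the number of members in that cell. The original sum is the expected value of the new one. The chosen sets are spaced, and the new coefficients satisfy $\|a\|_2^2\le E_1$ and $\|b\|_2^2\le E_2$.

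Second, let $\Psi^\flat$ be the Taylor polynomial of $\Psi$ of degree six in $y$. As $T\delta^7=1$, the function $e(T(\Psi-\Psi^\flat))$ is holomorphic and bounded for $|y_1|,|y_2|\le2\delta$. Hence it equals $\sum_{i,j}c_{ij}(x)(y_1/\delta)^i(y_2/\delta)^j$ with $c_{ij}(x)\ll2^{-i-j}$, and we may replace $\Psi$ by $\Psi^\flat$.

So let $x$ and $y$ run over spaced sets, and put $\Phi(y)=\sum_xa_xe(T\Psi^\flat(x,y))$. There are $O(M)$ points $y$. By H\"older's inequality it suffices to prove
\begin{equation}\label{eq:14}
\sum_y|\Phi(y)|^{14}\ll T^{-\frac1{56}+\eps}MN^{14}\|a\|_2^{14},
\end{equation}
since $14\cdot56=784$ and $NM^{1/2}=N^2\delta$. Choose $|\beta_y|=1$ with $|\Phi(y)|^{14}=\beta_y\Phi(y)^{14}$, and define $S$ by \eqref{eq:S}. Expanding the power and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\sum_y|\Phi(y)|^{14}\le\|a\|_2^{14}\Big(\sum_{\mathbf x}|S(T\Sigma(\mathbf x))|^2\Big)^{1/2},\qquad\mathbf x=(x_1,\dots,x_{14}).
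\end{equation}

Tile $\bR^{27}$ by boxes $\cB$ with side $T^{(i+j)/7}$ in the coordinate $(i,j)$. Each has volume $T^{16}$. We keep only the boxes within distance $O(T)$ of the origin, which contain all the points $T\Sigma(\mathbf x)$. The frequencies of $S$ satisfy $|y_1^iy_2^j|\le T^{-(i+j)/7}$. Thus $S$ is unchanged by convolution with an $L^1$-normalized Schwartz function adapted to the shape of the boxes. By H\"older's inequality and Lemma \ref{lem:mean},
\begin{equation}\label{eq:large}
\sum_\cB\sup_\cB|S|^{112}\ll T^{27-16}\,T^{-7+\eps}M^{112}=T^{4+\eps}M^{112}.
\end{equation}

Put $\nu(\cB)=N^{-28}\#\{\mathbf x:T\Sigma(\mathbf x)\in\cB\}$. Group the boxes $\cB$ into larger boxes $\cC$, with side $\asymp T^{3/4}$ in the twenty coordinates with $i+j\le5$, and side $T^{6/7}$ in the other seven. Then $T^{-1}\cC$ has volume $\asymp T^{-6}$. Moving each $x_m$ by at most $1/N$ moves $T\Sigma(\mathbf x)$ by $O(T^{3/4})$. As the points $x$ are spaced, it follows that $\nu(\cC)\ll\int_{T^{-1}\cC^*}\varphi$, where $\cC^*$ is a bounded concentric dilate of $\cC$. By H\"older's inequality and Lemma \ref{lem:density},
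\begin{equation}\label{eq:spread}
\sum_\cB\nu(\cB)^{56/55}\le\sum_\cC\nu(\cC)^{56/55}\ll T^{-6/55}\int\varphi^{56/55}\ll T^{-6/55}.
\end{equation}
A last application of H\"older's inequality, with \eqref{eq:large} and \eqref{eq:spread}, gives
\[
N^{-28}\sum_{\mathbf x}|S(T\Sigma(\mathbf x))|^2\le\sum_\cB\nu(\cB)\sup_\cB|S|^2\ll T^{-\frac6{56}+\frac4{56}+\eps}M^2=T^{-\frac1{28}+\eps}M^2.
\]
Together with \eqref{eq:CS}, this proves \eqref{eq:14}. \qed

\section{The Regular Orbital Integrals $J_{\Reg}$}\label{sec:reg}

In this section we prove the following estimate.

\begin{prop}\label{prop:reg}
With $\sigma$ as in Theorem \ref{thmA}, we have $J_{\Reg}\ll\kappa^\eps(\kappa^{1/2}R+\kappa^{-\sigma}R^2Q)$.
\end{prop}

\begin{proof}
Use the decomposition \eqref{eq:split} below. The case $\sigma=0$ follows from \eqref{eq:Jtriv}. The other two cases follow from Lemma \ref{lem:high} if $Y\ge Q\kappa^{-1/4}$, and from Lemma \ref{lem:low} otherwise.
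\end{proof}

\subsection{Counting Pairs}

\begin{lemma}\label{lem:count}
Let $\rho>0$.
\begin{enumerate}
\item There are $O\big((\kappa(1+\rho))^\eps(\rho RQ)^2\big)$ regular pairs with $|b|,|c|\le\rho$.
\item If $\rho\le1/2$, there are $O(\kappa^\eps(\rho RQ)^2)$ pairs with $|a|,|d|\le\rho$.
\item There are $O(RQ+\rho YR^2Q)$ singular pairs with $|b|\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g=\gamma g_{q_1,r_1}$ and $h=g_{q_2,r_2}$ we have
\[
h^{-1}g=\frac1{\sqrt{q_1q_2}}\begin{pmatrix}A&B/Y\\CY&D\end{pmatrix},\qquad
\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}q_2&-r_2\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&r_1\\0&q_1\end{pmatrix}.
\]
Here $4\mid C$ and $AD-BC=q_1q_2$ is odd, so $AD\ne0$. Fix $q_1,q_2$, and put $\ell=\gcd(A,C,q_1)$. The first column shows that $\gcd(A,C)\mid q_2$, so $\ell\mid\gcd(q_1,q_2)$. We also have $r_1(A,C)\equiv(B,D)\pmod{q_1}$. Hence $\ell$ divides $B$ and $D$, and the integer matrix leaves at most $\ell$ choices for $r_1$. It then determines $r_2$ and $\gamma$. So we count integer matrices divisible by $\ell$, with weight $\ell$.

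In (1) there are $O(\rho Q/(\ell Y))$ choices for $C\ne0$. If there are any, then $\rho QY/\ell\gg1$, and there are $O(\rho QY/\ell)$ choices for $B$. The divisor bound controls the number of $(A,D)$. Part (2) is the same, starting from $A,D\ne0$ and using $BC=AD-q_1q_2\ne0$. In (3) we may take $(A,D)=(q_2,q_1)$, so $\ell=\gcd(q_1,q_2)$. There are $O(1+\rho QY/\ell)$ choices for $B$, and $\sum_{q_1,q_2}\gcd(q_1,q_2)\ll RQ$.
\end{proof}

Put $\Delta=(|a|+|d|)(|b|+|c|)$. One of the two factors is at least $1$, so
\begin{equation}\label{eq:count}
\#\{\text{regular pairs with }|a|,|b|,|c|,|d|\le10\text{ and }\Delta\le\rho\}\ll\kappa^\eps(\rho RQ)^2.
\end{equation}

\subsection{The Calculation of $I(g,h)$}

\begin{lemma}\label{lem:I}
Let $m=\max(|a|,|b|,|c|,|d|)$. If $m>10$, then $I(g,h)\ll\kappa(m/6)^{-\kappa}$. If $m\le10$, then $I(g,h)\ll1/\Delta$. If moreover $\Delta\ge\kappa^{-1/100}$, then
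\[
I(g,h)=\iota(g,h)\frac{w(s_0)w(t_0)}{|\frac12\sin\theta|^{1/2}}\,e^{-i(\kappa-1)\theta/2}+O(\kappa^{-1/3}),
\]
where the main term is omitted unless $h^{-1}g$ is crossing. Here $\iota$ is a locally constant function of modulus one on the set of lifted $(g,h)$ with $h^{-1}g$ crossing.
\end{lemma}

\begin{proof}
In \eqref{eq:I} we have $|u|,|v|\le1$. With $\phi_1=ae^u-de^{-u}$ and $\phi_2=ce^v+be^{-v}$,
\[
4|Z|^2=2+a^2e^{2u}+d^2e^{-2u}+c^2e^{2v}+b^2e^{-2v}=4+\phi_1^2+\phi_2^2.
\]
This gives the first bound. Let $m\le10$, so that $|Z|^{-\kappa}\le\exp(-c_0\kappa(\phi_1^2+\phi_2^2))$ for a constant $c_0>0$. If $ad\le0$ then $|\phi_1|\gg|a|+|d|$, and otherwise $|\phi_1'|\gg|a|+|d|$. In both cases the integral over $u$ is $O(\kappa^{-1/2}(|a|+|d|)^{-1})$. The same argument applies to $\phi_2$, according as $bc\ge0$ or $bc<0$. This gives the second bound.

Now let $\Delta\ge\kappa^{-1/100}$. If $h^{-1}g$ is not crossing, then $ad\le0$ or $bc\ge0$. So $|\phi_1|+|\phi_2|\gg\Delta$, and the integral is negligible. Otherwise put $\vartheta=\theta/2$, $u_0=(s_0-t_0)/2$ and $v_0=(s_0+t_0)/2$. Then
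\[
\pm Z=\cos\vartheta\cosh(u-u_0)+i\sin\vartheta\cosh(v-v_0).
\]
If $\max(|u_0|,|v_0|)\ge2$, then again $|\phi_1|+|\phi_2|\gg\Delta$, and the main term vanishes. In the remaining case $\cos\vartheta,|\sin\vartheta|\gg\Delta$, and we may restrict to $|u-u_0|,|v-v_0|\le\kappa^{-0.48}$. There
\[
w(s)w(t)Z^{-\kappa}=\iota_0\,w(s_0)w(t_0)e^{-i\kappa\vartheta}
\exp\Big(-\frac{\kappa e^{-i\vartheta}}2\big((u-u_0)^2\cos\vartheta+i(v-v_0)^2\sin\vartheta\big)\Big)+O(\kappa^{-0.48}),
\]
where $\iota_0e^{-i\kappa\vartheta}$ is the value of $Z^{-\kappa}$ at $(s_0,t_0)$. The factor $\iota_0$ is defined whenever $h^{-1}g$ is crossing. It is continuous and satisfies $\iota_0^4=1$, so it is locally constant. The error contributes $O(\kappa^{-0.44})$ to $I(g,h)$. Since $ds\,dt=2\,du\,dv$, the Gaussian integrals give the stated formula with $\iota=\iota_0e^{-i\pi\operatorname{sgn}(\theta)/4}$.
\end{proof}

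For $\alpha=e^{-n}\in[\kappa^{-1/100},1]$ with $n\in\bZ$, put
\[
\mathcal W_\alpha(t_0,\theta,s_0)=\frac{w(s_0)w(t_0)\,w(\log(|\sin\theta|/\alpha))}{|\frac12\sin\theta|^{1/2}},\qquad
J_\alpha=\sum_{\text{crossing pairs}}\omega(g)\overline{\omega(h)}\,\iota(g,h)\,\mathcal W_\alpha\,e^{-i(\kappa-1)\theta/2}.
\]
The summand is well defined on pairs, because the integrands in \eqref{eq:geo} are. When $|s_0|,|t_0|\le2$ we have $m\le10$ and $\Delta\asymp|\sin\theta|$.

By Lemmas \ref{lem:count} and \ref{lem:I}, the regular pairs with $m>10$ are negligible. For those with $m\le10$ and $\Delta\ll\kappa^{-1/100}$, both $I(g,h)$ and $\sum_\alpha\mathcal W_\alpha$ are $O(1/\Delta)$, and we sum this bound dyadically using \eqref{eq:count}. For the rest we use the asymptotic formula. The result is
\begin{equation}\label{eq:split}
J_{\Reg}=\sum_\alpha J_\alpha+O\big(\kappa^{-1/100+\eps}R^2Q\big).
\end{equation}
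There are $O(\log\kappa)$ values of $\alpha$. By \eqref{eq:count}, the trivial estimate is
\begin{equation}\label{eq:Jtriv}
J_\alpha\ll\kappa^\eps\alpha^{3/2}R^2Q.
\end{equation}

\subsection{Estimation of $J_\alpha$ for Large $Y$}

\begin{lemma}\label{lem:high}
Let $Y\ge Q\kappa^{-1/4}$. Then $J_\alpha\ll\kappa^{-1/480+\eps}R^2Q$ if $Q\ge\kappa^{2/5}$, and $J_\alpha\ll\kappa^{-1/1872+\eps}R^2Q$ if $Q\ge\kappa^{1/3}$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1]{HB}. It says that if $k\ge3$, and a smooth real function $\psi$ satisfies $|\psi^{(k)}|\asymp\lambda$ on an interval of length at most $H$, where $H\ge1$, then on that interval
\begin{equation}\label{eq:HB}
\sum_re(\psi(r))\ll H^{1+\eps}\Big(\lambda^{\frac1{k(k-1)}}+H^{-\frac1{k(k-1)}}+(H^k\lambda)^{-\frac2{k^2(k-1)}}\Big).
\end{equation}
In the first case of the lemma $Y\ge\kappa^{3/20}$, and we take $k=9$. In the second $Y\ge\kappa^{1/12}$, and we take $k=13$. Thus $k$ is odd and $Y^{k-1}\ge\kappa$. We may assume $Y\ll Q$, since a regular pair has $|c|\gg Y/Q$.

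The pairs can be parametrized by $g\in\Gamma_\infty\backslash\cX$ and $h=g_{q,r}$, with $q\in\mathcal Q$ and $r\in\bZ$. Lift $h$ so that $\log j(h,z)$ is real. Then $\omega(h)=c_qq^{-1/2}$ does not depend on $r$. Fix a choice of $(g,q)$ that contributes to $J_\alpha$, and let $r$ vary over $\bR$. Since
\[
g_{q,r}^{-1}g=\begin{pmatrix}1&-r/Y\\0&1\end{pmatrix}g_{q,0}^{-1}g,
\]
the entries $c,d$ are fixed, and $\cos\theta=2ad-1$ is linear in $r$ with slope $-2cd/Y$. In particular $\iota$ is constant on the interval of $r$ where the element is crossing. By \eqref{eq:coord},
\[
2cd=e^{-t_0}\sin\theta,\qquad c/d=e^{-s_0}\tan(\theta/2).
\]
So $|cd|\asymp\alpha$, and the sign of $\theta$ is fixed. As a function of $r$, the weight $\mathcal W_\alpha$ has size and total variation $O(\alpha^{-1/2})$. It is supported in at most two intervals, of length $O(\alpha Y)$, on which $|\sin\theta|\asymp\alpha$.

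The function $(1-x^2)^{-1/2}$ is a power series in $x^2$ with positive coefficients. Hence for odd $k$ the $k$-th derivative of $\arccos x$ has no zeros in $(-1,1)$, and its size is $\asymp(1-x^2)^{1/2-k}$. The $k$-th derivative of $(\kappa-1)\theta$ with respect to $r$ therefore has size $\asymp\kappa\alpha(\alpha Y)^{-k}$. By \eqref{eq:HB} with $H\asymp\alpha Y$, and partial summation,
\[
\sum_{r\in\bZ}\mathcal W_\alpha\,e^{-i(\kappa-1)\theta/2}\ll\kappa^\eps\alpha^{\frac12-\frac1k}\,Y\Big(Y^{-\frac1{k(k-1)}}+\kappa^{-\frac2{k^2(k-1)}}\Big).
\]
A pair with $\mathcal W_\alpha\ne0$ has entries of size at most $3$. Moving $r$ by at most $Y$ produces $\gg Y$ regular pairs with entries of size at most $6$. By Lemma \ref{lem:count}, only $O(\kappa^\eps R^2Q^2/Y)$ choices of $(g,q)$ contribute. Therefore
\[
J_\alpha\ll\kappa^\eps R^2Q\Big(Y^{-\frac1{k(k-1)}}+\kappa^{-\frac2{k^2(k-1)}}\Big),
\]
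which gives both bounds.
\end{proof}

\subsection{Estimation of $J_\alpha$ for Small $Y$}\label{subsec:low}

\begin{lemma}\label{lem:low}
Let $Y\le Q\kappa^{-1/4}$. Then $J_\alpha\ll\kappa^\eps(\kappa^{1/2}R+\kappa^{-1/800}R^2Q)$.
\end{lemma}

\begin{proof}
Put $T=\alpha(\kappa-1)/(4\pi)\gg\kappa^{99/100}$, and let $N$ and $\delta$ be as in \S\ref{sec:bil}. Consider the sets
\begin{align*}
\mathcal U&=\{\mathbf a(\tau)\mathbf k(\theta_0)\mathbf a(-s):|\tau|\le2,\ |s|\le1,\ |\theta_0|<\pi,\ \alpha/3\le|\sin\theta_0|\le3\alpha\},\\
\mathcal V&=\{\mathbf m(\alpha y)\mathbf a(t):y\in[0,\delta]^2,\ |t|\le1\}.
\end{align*}
Their Haar measures satisfy $\vol\mathcal U\ll\alpha^2$ and $\vol\mathcal V\asymp\alpha^2\delta^2$. Unfolding gives
\begin{equation}\label{eq:unfold}
J_\alpha=\frac1{\vol\mathcal V}\int_{\bG\backslash G}\ \sum_{h\in\cX\cap g_0\mathcal V}\ \sum_{g\in\cX}\omega(g)\overline{\omega(h)}\,\iota(g,h)\,\mathcal W_\alpha\,e^{-i(\kappa-1)\theta/2}\,dg_0.
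\end{equation}

\medskip\noindent\textbf{Separation of the variables.}
Fix $g_0$, and write $h=g_0\mathbf m(\alpha y)\mathbf a(t)$. Suppose that $g\in g_0\mathcal U$, or that $\mathcal W_\alpha\ne0$. Then one of $g_0^{-1}g$ and $\mathbf a(t)h^{-1}g$ is crossing, with entries that are bounded and of size $\gg\alpha$. These two matrices differ by the factor $\mathbf m(\alpha y)=1+O(\alpha\delta)$. So their entries agree up to factors $1+O(\delta)$, and both are crossing. Writing $g=g_0\mathbf a(\tau)\mathbf k(\theta_0)\mathbf a(-s)$, we find
\[
t_0=\tau-t+O(\delta),\qquad s_0=s+O(\delta),\qquad\theta=\theta_0+O(\alpha\delta).
\]
We may therefore replace $\mathcal W_\alpha(t_0,\theta,s_0)$ by $\mathcal W_\alpha(\tau-t,\theta_0,s)$, with an error $O(\delta\alpha^{-1/2})$ on pairs with $m\le10$ and $\Delta\asymp\alpha$. By \eqref{eq:count}, the total error in \eqref{eq:unfold} is $O(\kappa^\eps\delta R^2Q)$, which is acceptable.

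The new weight is supported on $g\in g_0\mathcal U$. It depends on $h$ only through $w(\tau-t)$, which we separate by Fourier inversion at bounded cost. Choose the lifts of $h$ continuously on the contractible set $g_0\mathcal V$. Then $\iota(g,h)$ depends only on $g$.

It remains to consider the phase. Put $\xi=e^\tau$ and $\varrho=\alpha\cot\theta_0$, so that $x=(\varrho,\xi)\in\Omega_0$. Computing $ad+bc$ for $\mathbf m(\alpha y)^{-1}\mathbf a(\tau)\mathbf k(\theta_0)$ gives
\[
\cos\theta=\frac{(1-\alpha^2y_1y_2)\cos\theta_0-\alpha(y_1/\xi+\xi y_2)\sin\theta_0}{1+\alpha^2y_1y_2}.
\]
On substituting $\theta=\theta_0+\alpha\Psi$, this becomes \eqref{eq:Psi}. Hence
\[
e^{-i(\kappa-1)\theta/2}=e^{-i(\kappa-1)\theta_0/2}\,e(-T\Psi(x,y)).
\]
Treat the two signs of $\theta_0$ separately. By Proposition \ref{prop:bil} and complex conjugation, each contributes
\begin{equation}\label{eq:local}
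\ll Q^{-1}\alpha^{-1/2}\,T^{-\frac1{784}+\eps}N^2\delta\,\big(E_1(g_0)E_2(g_0)\big)^{1/2}
\end{equation}
to the integrand. Here $E_1(g_0)$ and $E_2(g_0)$ are the energies of the families of points $x$ and $y$.

\medskip\noindent\textbf{The energies.}
Suppose that $h,h'$ are counted by $E_2(g_0)$. Then $h^{-1}h'$ has off-diagonal entries $O(\alpha/N)$. Suppose that $g,g'$ are counted by $E_1(g_0)$. Then $\tau-\tau'\ll1/N$. Also $\theta_0-\theta_0'\ll\alpha/N$, since the angles have the same sign and $\cot\theta_0-\cot\theta_0'\ll1/(\alpha N)$. The off-diagonal entries of $\mathbf k(-\theta_0)\mathbf a(\tau'-\tau)\mathbf k(\theta_0)$ are $O(|\tau-\tau'|\,|\sin\theta_0|)$. So $g^{-1}g'$ also has off-diagonal entries $O(\alpha/N)$.

Now $\alpha/N\ll\kappa^{-1/4}$. Let $E$ be the number of pairs with $b,c\ll\kappa^{-1/4}$, for a suitable implied constant. By Lemma \ref{lem:count} and the hypothesis on $Y$,
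\[
E\ll\kappa^\eps\big(RQ+\kappa^{-1/2}R^2Q^2\big).
\]
Unfolding again, we have $\int_{\bG\backslash G}E_1\le E\vol\mathcal U$ and $\int_{\bG\backslash G}E_2\le E\vol\mathcal V$. Insert \eqref{eq:local} in \eqref{eq:unfold} and apply Cauchy--Schwarz. Since $(\vol\mathcal U/\vol\mathcal V)^{1/2}\ll1/\delta$ and $\alpha^{-1/2}N^2\ll\kappa^{1/2}$, the contribution to $J_\alpha$ is
\[
\ll T^{-\frac1{784}+\eps}\kappa^{1/2}E/Q\ll\kappa^\eps T^{-\frac1{784}}\big(\kappa^{1/2}R+R^2Q\big).
\]
The lemma follows because $\frac{99}{100}\cdot\frac1{784}>\frac1{800}$.
\end{proof}

\section{Proof of Theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thmA}}
Add the bounds of Propositions \ref{prop:sing} and \ref{prop:reg}. \qed

\subsection{Proof of Theorem \ref{thmB}}
We first isolate the amplification step.

\begin{lemma}\label{lem:amp}
Let $f$ be as in Theorem \ref{thmB}, and let $X\ge3$. Let $\mathcal P$ be a nonempty set of $\gg X/\log\kappa$ primes in $[X,2X]$. Suppose that either $\nu=2$ and $|\lambda(p)|\ge1/2$ on $\mathcal P$, or $\nu=4$ and $|\lambda(p)|<1/2$ on $\mathcal P$. If $X^{\nu+1}\le\kappa^{1/2+\sigma}$, where $\sigma$ is admissible in Theorem \ref{thmA} for $Q=X^\nu$, then
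\[
L(1/2,f)\ll\kappa^{1/2+\eps}X^{-1/2}\cN(f).
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thmA} with $\mathcal Q=\{p^\nu:p\in\mathcal P\}$ and an orthogonal basis containing $f$. Choose $c_q$ so that $c_qP_Y(U_qf)=|P_Y(U_qf)|$. Since $RQ\ll\kappa^{1/2+\sigma}$, we get
\[
\sum_{q\in\mathcal Q}|P_Y(U_qf)|\ll\kappa^{1/4+\eps}R^{1/2}\|f\|.
\]
Averaging Lemma \ref{lem:hecke} over $\mathcal P$ now gives $P_Y(f)\ll\kappa^{1/4+\eps}X^{-1/2}\|f\|$ for all $Y\ge1/2$. The same holds for $Wf$, which has the same eigenvalues. Use this bound for the $O(\log\kappa)$ terms of \eqref{eq:mellin} with $Y\le\kappa^2$, and use \eqref{eq:triv} for the others. The lemma follows from \eqref{eq:stirling}.
\end{proof}

Take $X=\kappa^{\frac1{10}+\frac1{4000}}$. One of the two alternatives of Lemma \ref{lem:amp} holds for at least half of the primes in $[X,2X]$. If $\nu=2$, then $X^3\le\kappa^{1/2}$, and we take $\sigma=0$. If $\nu=4$, then $X^4\ge\kappa^{2/5}$ and $X^5=\kappa^{\frac12+\frac1{800}}$, and we take $\sigma=\frac1{800}$. In both cases
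\[
L(1/2,f)\ll\kappa^{\frac12-\frac1{20}-\frac1{8000}+\eps}\cN(f).
\]
The last assertion of the theorem follows from \eqref{eq:norm}. \qed

\subsection{Proof of Theorem \ref{thmC}}
Put $\beta=\frac16+\frac1{6000}$, and fix $0<\eta<\min(\eps,10^{-4})$. Implied constants may now depend on $\eta$. For large $K$, let
\[
\mathcal I=\big[K^{\beta(1-2\eta)},K^{\beta(1-\eta)}\big],\qquad H=\sum_{p\in\mathcal I}\frac1p\asymp1.
\]
Call a level one eigenform $F$ of weight $2\kappa-1$, with $K^{1-\eta}<\kappa\le K$, \textit{exceptional} if
\begin{equation}\label{eq:exc}
\sum_{p\in\mathcal I}\frac{\lambda_F(p^2)}p\le-\frac H2.
\end{equation}

\begin{lemma}\label{lem:exc}
There are $O(1)$ exceptional forms.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of exceptional forms, and suppose that it is nonempty. Put $b_F(n)=\mu^2(n)\lambda_F(n^2)$. Deligne's bound gives $|b_F(p)|\le3$. Let $j$ be a large even constant, and let $\mathcal A$ be the set of products of $j$ distinct primes in $\mathcal I$. For $F\in\mathcal F$,
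\[
\sum_{n\in\mathcal A}\frac{b_F(n)}n=\frac1{j!}\Big(\sum_{p\in\mathcal I}\frac{b_F(p)}p\Big)^j+o(1)\gg1.
\]
Sum this over $F$ and apply Cauchy--Schwarz, noting that $\sum_{n\in\mathcal A}1/n\ll1$. By a dyadic subdivision, there is an $x\in[K^{j/7},K^j]$ with
\begin{equation}\label{eq:lower}
\sum_{n\in\mathcal A\cap[x,2x]}\Big(\sum_{F\in\mathcal F}b_F(n)\Big)^2\gg\frac{|\mathcal F|^2x}{\log K}.
\end{equation}
Let $z=K^{1/7}$. Fix a smooth real function $\chi$, supported in $[-1,1]$, with $\chi(0)=1$. The Selberg weight
\[
\Theta(n)=\Big(\sum_{d\mid n}\mu(d)\chi\Big(\frac{\log d}{\log z}\Big)\Big)^2
\]
equals $1$ on $\mathcal A$. Fix also a smooth $\psi\ge\mathbf 1_{[1,2]}$ supported in $[\frac12,3]$. The left side of \eqref{eq:lower} is at most $\sum_{F,F'\in\mathcal F}\mathcal M(F,F')$, where
\[
\mathcal M(F,F')=\sum_{n\ge1}\Theta(n)\psi(n/x)b_F(n)b_{F'}(n).
\]

First let $F=F'$. Write $\chi(u)=\int\widehat\chi(t)e^{itu}dt$. By Cauchy--Schwarz,
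\[
\Theta(n)\ll\int|\widehat\chi(t)|\prod_{p\mid n}|1-p^{it/\log z}|^2\,dt.
\]
A nonnegative multiplicative function $g$ that is supported on squarefree integers and bounded at primes satisfies $\sum_{n\le x}g(n)\ll\frac x{\log x}\exp\big(\sum_{p\le x}g(p)/p\big)$ \cite[Theorem III.3.5]{Te}. Since $\sum_{p\le3x}|1-p^{it/\log z}|^2/p\ll\log(2+|t|)$ and $\widehat\chi$ decays rapidly, we obtain $\mathcal M(F,F)\ll x/\log K$.

Now let $F\ne F'$. The symmetric square lifts are cuspidal and self-dual \cite{GJ}. They are distinct by Ramakrishnan's appendix to \cite{DK}, because distinct forms of level one are not twists of each other. Hence $L(s,\sym^2F\times\sym^2F')$ is entire, and by convexity it is $O((K|s|)^{C})$ for $\operatorname{Re}s\ge3/4$, with $C$ absolute. For squarefree $d$, the series $\sum_{d\mid n}b_F(n)b_{F'}(n)n^{-s}$ is this $L$-function times a function that is holomorphic and $O(d)$ for $\operatorname{Re}s\ge3/4$. Expanding $\Theta$ and shifting contours gives $\mathcal M(F,F')\ll K^{C+1}x^{3/4}$. This is $O(x/K)$ if $j\ge28(C+2)$.

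Comparing with \eqref{eq:lower}, we get $|\mathcal F|^2\ll|\mathcal F|+|\mathcal F|^2(\log K)/K$. Hence $|\mathcal F|\ll1$.
\end{proof}

Let $f\in H_\kappa^+(4)$ with $K^{1-\eta}<\kappa\le K$, and suppose that $F$ is not exceptional. Since $\lambda_F(p)^2=\lambda_F(p^2)+1$, we have $\sum_{p\in\mathcal I}\lambda_F(p)^2/p>H/2$. As $\lambda_F(p)^2\le4$, the sum of $1/p$ over the primes $p\in\mathcal I$ with $|\lambda_F(p)|\ge1/2$ is at least $H/16$. So for some $X\in\mathcal I$, the interval $[X,2X]$ contains $\gg X/\log\kappa$ of these primes.

We have $\kappa^{\beta(1-2\eta)}\le X\le\kappa^\beta$. Thus $X^2\ge\kappa^{1/3}$ and $X^3\le\kappa^{\frac12+\frac1{2000}}$. Lemma \ref{lem:amp} with $\nu=2$, together with \eqref{eq:norm}, gives
\[
L(1/2,f)\ll\kappa^{\frac12-\frac\beta2+2\eps}=(\kappa^2)^{\frac14-\frac1{24}-\frac1{24000}+\eps}.
\]
Finally, divide the large weights into consecutive ranges of the form $(K^{1-\eta},K]$. Any interval $[K_0,K_0^2]$ meets $O(1)$ of these ranges, so Lemma \ref{lem:exc} completes the proof. \qed

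\begin{thebibliography}{CTWZ25}

\bibitem[Blo11]{Bl} V. Blomer, \emph{Subconvexity for a double Dirichlet series}, Compos. Math. 147 (2011), 355--374.

\bibitem[BDG16]{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.

\bibitem[BTZ22]{BTZ} F. Brumley, J. Thorner and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. 24 (2022), 1471--1541.

\bibitem[CTWZ25]{CTWZ} S. Creech, H. Twiss, Z. Wei and P. Zenz, \emph{Second moment of central values of half-integral weight modular forms and subconvexity}, arXiv:2512.20483.

\bibitem[DK00]{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, with an appendix by D. Ramakrishnan, Invent. Math. 139 (2000), 1--39.

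\bibitem[DZ25]{DZ} A. Dunn and A. Zaharescu, \emph{The twisted second moment of modular half-integral weight $L$-functions}, J. Eur. Math. Soc. 27 (2025), 1--69.

\bibitem[GJ78]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

\bibitem[GZ19]{GZ} S. Guo and R. Zhang, \emph{On integer solutions of Parsell--Vinogradov systems}, Invent. Math. 218 (2019), 1--81.

\bibitem[GZK20]{GZK} S. Guo and P. Zorin-Kranich, \emph{Decoupling for moment manifolds associated to Arkhipov--Chubarikov--Karatsuba systems}, Adv. Math. 360 (2020), 106889.

\bibitem[HB17]{HB} D. R. Heath-Brown, \emph{A new $k$-th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. 296 (2017), 88--103.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

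\bibitem[IS95]{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995), 301--320.

\bibitem[Kir15]{Ki} E. M. K\i ral, \emph{Subconvexity for half integral weight $L$-functions}, Math. Z. 281 (2015), 689--722.

\bibitem[Koh80]{Ko} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. 248 (1980), 249--266.

\bibitem[KZ81]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981), 175--198.

\bibitem[Mar16]{Ma} S. Marshall, \emph{Geodesic restrictions of arithmetic eigenfunctions}, Duke Math. J. 165 (2016), 463--508.

\bibitem[Pen01]{Pe} Z. Peng, \emph{Zeros and central values of automorphic $L$-functions}, Ph.D. thesis, Princeton University, 2001.

\bibitem[Shi73]{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973), 440--481.

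\bibitem[Ten15]{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Grad. Stud. Math. 163, Amer. Math. Soc., 2015.

\bibitem[You17]{Yo} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. 19 (2017), 1545--1576.

\end{thebibliography}
\end{document}
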